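\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\ra}{\rightarrow}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\chz}{c_{\mathrm{HZ}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hess}{Hess}

\begin{document}

\title[A finite-dimensional proof of almost existence]
{A finite-dimensional proof of almost existence for magnetic systems
on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Benedetti and Zehmisch showed that bounded open subsets of a twisted
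cotangent bundle of the two-sphere have finite Hofer--Zehnder capacity,
and hence that almost every compact regular energy level of any Hamiltonian
carries a periodic orbit. We prove both statements by Morse theory on a
quadric in a space of trigonometric polynomials. The proof uses no
holomorphic curves, no Floer theory, and no previously known capacity bound.
\end{abstract}

\maketitle


\section{Introduction\label{sec:intro}}

Let $\lambda$ be the Liouville form on the cotangent bundle
$\pr\co T^*S^2\ra S^2$, and let $\sigma$ be any $2$-form on $S^2$.
With the symplectic form
\[
\omega_\sigma=\rmd\lambda+\pr^*\sigma
\]
the manifold $T^*S^2$ is called a {\bf twisted cotangent bundle}.
It is the phase space of a charge in the magnetic field $\sigma$.
A smooth function $H$ has the Hamiltonian vector field $X_H$ given by
$\omega_\sigma(X_H,\cdot\,)=-\rmd H$, and its non-empty level sets are
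its energy surfaces. A compact regular energy surface $\{H=E\}$ has the
{\bf almost existence property} if, whenever all the sets $\{H=c\}$ with
$|c-E|<\varepsilon$ are compact regular energy surfaces, Lebesgue almost
every one of them contains a periodic orbit of $X_H$.

We give a new proof of the following result.

\begin{thm}[Benedetti--Zehmisch \cite{bz15}]
\label{thm:main}
For every $\sigma$ and every smooth function $H$ on
$\big(T^*S^2,\omega_\sigma\big)$, all compact regular energy surfaces
of $H$ have the almost existence property.
\end{thm}

For the kinetic energy of a Riemannian metric this yields closed
magnetic geodesics of almost every positive energy.

Call a smooth function $H\geq0$ on a symplectic manifold $U$ a
{\bf test function} if it vanishes on a non-empty open set and equals
$\max H$ outside a compact set. The {\bf Hofer--Zehnder capacity}
$\chz(U)$ is the supremum of $\max H$ over all test functions that have no
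non-constant periodic orbit of period at most $1$. That finite capacity
implies almost existence is due to Hofer--Zehnder \cite{hz87,hz94},
Struwe \cite{str90}, and Macarini--Schlenk \cite{msch05}; we recall the
short argument at the end of the paper. As in \cite{bz15}, the real task
is therefore to show:

\begin{thm}[\cite{bz15}]
\label{thm:cap}
If $U\subset\big(T^*S^2,\omega_\sigma\big)$ is open and has compact
closure, then $\chz(U)<\infty$.
\end{thm}

The proof in \cite{bz15} cuts off the magnetic term, embeds $U$ into a
closed manifold, recognises this manifold by McDuff's classification
\cite{mcd90}, and applies Lu's capacity bound \cite{lu06} in terms of
Gromov--Witten invariants, which extends work of Hofer--Viterbo
\cite{hv92}. The most direct proof known to us is that of Bimmermann
\cite{bim20,bim23a,bim23b}, who replaces the classification by an explicit
compactification and even computes the capacity of round disc bundles.
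The upper bound there again comes from holomorphic spheres and Lu's theorem.
Other proofs go through symplectic homology, see
Albers--Frauenfelder--Oancea \cite{afo17} for exact $\sigma$ and
Groman--Merry \cite{gm18} for non-exact $\sigma$. Both techniques enter the
recent bounds of Bimmermann--Sohn \cite{bs26} for $\sigma=0$.
Asselle--Benedetti \cite{ab16} obtain almost existence by Lagrangian
variational methods, but only for Tonelli Hamiltonians.

The proof below needs neither holomorphic curves nor symplectic homology.
Its tools are Morse theory in finite dimensions and the theorems of Sard
and Arzel\`a--Ascoli. We write the twisted cotangent bundle as a quotient
of a quadric in $\C^3$ by the circle action with weights $(1,1,-2)$.
A linking argument for trigonometric polynomials in $\C^3$ then produces a
periodic orbit. One has to exclude that this orbit merely winds around a
fibre of the quotient map. Because the weights add up to zero, the Morse
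index of such a loop does not depend on its winding number, and index plus
nullity is one less than the linking demands. Exact magnetic forms are
reached by a limit.

Several ingredients are classical. Lifting a Hamiltonian from a symplectic
quotient to a vector space is the method of Fortune \cite{for85} and
Givental \cite{giv95} for the Arnol'd conjecture. The finite-dimensional
approximation and the linking sets are modelled on those of Rabinowitz
\cite{rab78} and Hofer--Zehnder \cite{hz87,hz94} in $\R^{2n}$, and Morse
index bounds from linking are standard, see \cite{cha93}. The index count
is an elementary counterpart of the grading arguments by which
Ritter \cite{rit14} and Benedetti \cite{ben14} show that symplectic
cohomology vanishes. What is new here, to our knowledge, is the observation
that these ingredients suffice for Theorem~\ref{thm:cap}.


\section{The lifting lemma\label{sec:lift}}

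We write points of $\C^3$ as $x=(z,\zeta)\in\C^2\times\C$ and put
$x\cdot y=\sum_jx_jy_j$. For the symplectic form
$\Omega=\rmd\im(\bar x\cdot\rmd x)$ the Hamiltonian vector field of a
function $K$ is $X_K=\frac{\rmi}{2}\nabla K$. Set
\[
D(z,\zeta)=(z,-2\zeta),\qquad \mu(z,\zeta)=|z|^2-2|\zeta|^2.
\]
Then $X_\mu=\rmi Dx$ generates the circle action
$(\rme^{\rmi t}z,\rme^{-2\rmi t}\zeta)$.

On $S^3=\{u\in\C^2:|u|=1\}$ consider the $1$-forms
\[
\alpha=\im(\bar u\cdot\rmd u),\qquad \beta=u_1\rmd u_2-u_2\rmd u_1 .
\]
We regard $S^2$ as the base of the Hopf fibration, with the quotient
metric. The form $\rmd\alpha$ descends to an area form $\sigma_0$ on $S^2$.
We abbreviate $\omega_s=\omega_{s\sigma_0}$ for $s\in\R$.

\begin{lem}
\label{lem:lift}
For $s>0$ there is a surjective submersion $\Pi\co\mu^{-1}(s)\ra T^*S^2$,
whose fibres are the orbits of the circle action, such that
\[
\Pi^*\omega_s=\Omega|_{\mu^{-1}(s)}
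\qquad\text{and}\qquad
|\Pi(z,\zeta)|\geq2|\zeta|^2 .
\]
\end{lem}

\begin{proof}
Put $u^\perp=(-\bar u_2,\bar u_1)$. The form $\beta$ vanishes on the Hopf
fibres and maps their orthogonal complement $\C u^\perp$ isometrically to
$\C$. So for $\xi\in\C$ the covector $\im(\xi\beta_u)$ descends to a
covector $\Psi(u,\xi)\in T^*S^2$ of length $|\xi|$. Since $\beta$ has
weight $2$, the map $\Psi\co S^3\times\C\ra T^*S^2$ is the quotient map of
the action $(\rme^{\rmi t}u,\rme^{-2\rmi t}\xi)$. By the definition of
$\lambda$ we have $\Psi^*\lambda=\im(\xi\beta)$, and hence
\[
\Psi^*\omega_s=\rmd\big(s\alpha+\im(\xi\beta)\big).
\]

With $a=\sqrt{s+|\zeta|^2}$ define
\[
\Phi\co S^3\times\C\ra\mu^{-1}(s),\qquad
\Phi(u,\zeta)=(z,\zeta),\quad z=au+\bar\zeta u^\perp .
\]
This is an equivariant diffeomorphism, with inverse given by
$u=(az-\bar\zeta z^\perp)/|z|^2$. As $u,u^\perp$ is a unitary basis
of $\C^2$, we find
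\[
\bar z\cdot\rmd z=
a\,\rmd a+\zeta\,\rmd\bar\zeta+\rmi\big(a^2-|\zeta|^2\big)\alpha
+a\big(\zeta\beta-\bar\zeta\bar\beta\big).
\]
Adding $\bar\zeta\,\rmd\zeta$ and taking imaginary parts gives
\[
\Phi^*\im(\bar x\cdot\rmd x)=s\alpha+\im(2a\zeta\beta).
\]
The map $\zeta\mapsto2a\zeta$ is a diffeomorphism of $\C$ that commutes
with rotations, and $|2a\zeta|\geq2|\zeta|^2$. So we may define $\Pi$ by
$\Pi\big(\Phi(u,\zeta)\big)=\Psi(u,2a\zeta)$.
\end{proof}

If $K$ is a circle-invariant function on $\C^3$, then $X_K$ preserves
$\mu$. If in addition $K=H\circ\Pi$ on $\mu^{-1}(s)$, the lemma shows
that $T\Pi(X_K)=X_H$.

\begin{rem}
The quotient $\mu^{-1}(s)/S^1$ is the line bundle $\mathcal O(-2)$ over
$\C P^1$. That this bundle is symplectomorphic to a twisted cotangent
bundle is known, see the appendix of Benedetti--Ritter \cite{br18}.
\end{rem}


\section{The linking argument\label{sec:link}}

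We use the following standard consequence of Morse theory.

\begin{lem}
\label{lem:link}
Let $f$ be a smooth function on a complete finite-dimensional Riemannian
manifold $Y$ such that $\{|\nabla f|\leq1\}$ is compact. Let $W\subset Y$
be a compact $k$-dimensional submanifold with corners, and let $S\subset Y$
be a compact submanifold of codimension $k$ without boundary. Suppose that
$W$ and $S$ meet transversely in exactly one point, and that
\[
f\leq0\ \text{ on }\partial W,\qquad f>0\ \text{ on }S .
\]
Then $f$ has a critical point $y$ with $0\leq f(y)\leq1+\max_Wf$ whose
Hessian is negative semi-definite on a $k$-dimensional subspace of $T_yY$.
\end{lem}

\begin{proof}
Choose regular values $a\in(0,\min_Sf)$ and $b\in(\max_Wf,1+\max_Wf)$.
Since $S$ misses $\{f\leq a\}$, the intersection number with $S$ is
defined on
\[
H_k\big(\{f\leq b\},\{f\leq a\};\Z_2\big).
\]
It is $1$ on the class of $W$, so this group is non-zero.

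Choose functions $f_j\ra f$ in $C^2$ that are Morse on $\{a\leq f\leq b\}$
and agree with $f$ outside a fixed compact subset of $\{a<f<b\}$. For large
$j$ they have the same sublevel sets as $f$ at the levels $a$ and $b$, and
$|\nabla f_j|>1$ outside a fixed compact set. Thus, up to homotopy,
$\{f\leq b\}$ arises from $\{f\leq a\}$ by attaching one cell for each
critical point of $f_j$ in between, of dimension equal to its index. One of
these critical points must have index $k$. Along a subsequence these points
and their negative eigenspaces converge, and the limit has the required
properties.
\end{proof}

Call a function {\bf flat} if its Hessian vanishes at each of its critical
points.

\begin{prop}
\label{prop:orbit}
Let $s\geq0$, $r>0$, and $m=64r^2$. Let $H\co T^*S^2\ra[0,m]$ be a smooth
flat function that vanishes on a non-empty open set and equals $m$ on all
covectors of length at least $2r^2$. Then $H$ has a non-constant
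$2\pi$-periodic orbit with respect to $\omega_s$.
\end{prop}

\begin{proof}
We assume $s>0$ until the last step.

\smallskip
{\it Step 1. Extension to $\C^3$.}
Let $\chi\co\R\ra[0,1]$ be smooth, compactly supported in $(0,\infty)$,
and equal to $1$ near $s$. Let $h$ be a smooth function with $h=0$ on
$(-\infty,r^2]$, with $0<h'\leq\frac12$ on $(r^2,\infty)$, and with
$h'=\frac12$ near infinity. Extend $\Pi$ to $\{z\neq0\}$ by
$\Pi(z,\zeta)=\Pi\big(\sqrt{s+2|\zeta|^2}\,z/|z|,\zeta\big)$, and put
\[
K=m-\chi(\mu)\,(m-H\circ\Pi)+h\big(|\zeta|^2\big).
\]
By Lemma~\ref{lem:lift} the middle term is supported in the compact set
$\{|\zeta|\leq r,\ \mu\in\operatorname{supp}\chi\}$, on which $z\neq0$.
So $K$ is a smooth circle-invariant function on $\C^3$, and it has the
following properties.
\begin{itemize}
\item[(a)] $K\geq h(|\zeta|^2)\geq0$, and $K$ vanishes near some point
$x_*\in\mu^{-1}(s)\cap\{|\zeta|<r\}$.
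\item[(b)] $K=m+h(|\zeta|^2)$ for $|\zeta|\geq r$, and
$\nabla K(z,\zeta)-(0,\zeta)$ is bounded on $\C^3$.
\item[(c)] $K$ and $H\circ\Pi$ agree to infinite order at all points of
$\mu^{-1}(s)\cap\{|\zeta|\leq r\}$.
\end{itemize}

\smallskip
{\it Step 2. The action on a quadric.}
For $2\pi$-periodic loops we use the inner product
$\langle x,y\rangle=\frac1{2\pi}\int_0^{2\pi}\re(\bar x\cdot y)\,\rmd t$
and its norm $\|\cdot\|$. For $N\geq1$ let $E_N$ be the space of loops
\[
x(t)=\big(z(t),\zeta(t)\big)=\sum_{|k|\leq N}\hat x(k)\,\rme^{\rmi kt},
\qquad\hat x(k)\in\C^3,
\]
and let $P_N$ be the orthogonal projection onto it. All dimensions will be
real, so $\dim E_N=12N+6$. The operator $L=-\rmi\,\rmd/\rmd t$ multiplies
the $k$-th Fourier mode by $k$. On the smooth hypersurface
\[
Y_N=\big\{x\in E_N:\langle Dx,x\rangle=\|z\|^2-2\|\zeta\|^2=s\big\}
\]
consider the function
\[
f(x)=\langle Lx,x\rangle-\frac1{2\pi}\int_0^{2\pi}K(x)\,\rmd t .
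\]
Its gradient at $x$ is $2(L-\nu D)x-P_N\nabla K(x)$, where the multiplier
$\nu\in\R$ is such that this vector is tangent to $Y_N$.

Suppose that the gradient has norm at most $1$. Then (b) gives
\[
\|(L-\nu)z\|\leq C,\qquad\big\|\big(L+2\nu-\tfrac12\big)\zeta\big\|\leq C
\]
with $C$ depending only on $K$. One of the numbers $\nu$ and
$2\nu-\frac12$ has distance at least $\frac16$ from $\Z$. Hence one of
$\|z\|$ and $\|\zeta\|$ is at most $6C$, and the equation of $Y_N$ bounds
the other. Thus
\begin{equation}
\label{eq:ps}
\{x\in Y_N:\|\nabla f(x)\|\leq1\}
\ \text{ is compact, and bounded uniformly in }N .
\end{equation}

\smallskip
{\it Step 3. Linking.}
Split $E_N=E^-\oplus E^+$ into the modes $k\leq0$ and $k>0$, so that
$\dim E^+=6N$. Let $e=(0,\rme^{\rmi t})\in E^+$. For large $R>2r$ and
small $\varepsilon>0$ define
\begin{align*}
W&=\big\{(z,\zeta)=x^-+\theta e\in Y_N:
x^-\in E^-,\ 0\leq\theta\leq2r,\ \|\zeta\|\leq R\big\},\\
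S&=\Big\{\sqrt{1-\langle Dv,v\rangle/s}\;x_*+v:
v\in E^+,\ \|v\|=\varepsilon\Big\}\subset Y_N .
\end{align*}
In the coordinates $(z/\|z\|,\zeta)$ the set $W$ is the product of a sphere
and a truncated ball, and $\dim W=6N+6$. The set $S$ is a sphere of the
complementary dimension $6N-1$. They meet exactly in the point with
$v=\varepsilon e$. There the projection to $E^+$ maps $TS$ isomorphically
onto $e^\perp$ and maps $TW$ into $\R e$, so the intersection is transverse.

For small $\varepsilon$, which may depend on $N$, the function $K$ vanishes
along all loops in $S$ by (a). Hence $f=\langle Lv,v\rangle>0$ on $S$.

On $W$ we have
$f\leq\langle Lx,x\rangle\leq\langle L\zeta,\zeta\rangle\leq\theta^2\leq4r^2$.
We claim that $f\leq0$ on $\partial W$. This is clear where $\theta=0$.
Where $\|\zeta\|=R$ it holds for large $R$, because
$K\geq\frac12|\zeta|^2-\mathrm{const}$. Finally let $\theta=2r$. We may
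assume $\langle L\zeta,\zeta\rangle\geq0$, so that
$\sum_{k<0}|\hat\zeta(k)|^2\leq4r^2$. The loop
$\eta(t)=\frac12\big(\zeta(t)-\zeta(t+\pi)\big)$ consists of the odd modes
of $\zeta$, and therefore $\|\eta\|^2\leq8r^2$. Let $\delta\in[0,1]$ be the
proportion of time during which $|\zeta|\geq r$. Then $|\eta|<r$ except for
a proportion of at most $2\delta$, and the Cauchy--Schwarz inequality gives
\[
2r=\hat\eta(1)\leq\frac1{2\pi}\int_0^{2\pi}|\eta|\,\rmd t
\leq r+\sqrt{2\delta}\,\|\eta\|\leq r+4r\sqrt\delta .
\]
So $\delta\geq\frac1{16}$, and (a) and (b) yield $f\leq4r^2-m/16=0$, as
claimed.

By \eqref{eq:ps} we can apply Lemma~\ref{lem:link}. It provides
$x_N\in Y_N$ and $\nu_N\in\R$ with
\begin{equation}
\label{eq:crit}
2(L-\nu_ND)x_N=P_N\nabla K(x_N),\qquad0\leq f(x_N)\leq4r^2+1,
\end{equation}
and a subspace $Z_N\subset E_N$ of dimension $6N+6$, orthogonal to $Dx_N$,
such that
\begin{equation}
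\label{eq:hess}
2\big\langle(L-\nu_ND)w,w\big\rangle\leq
\frac1{2\pi}\int_0^{2\pi}\hess K(x_N)(w,w)\,\rmd t
\qquad\text{for all }w\in Z_N .
\end{equation}

\smallskip
{\it Step 4. A periodic orbit.}
By \eqref{eq:ps} the norms $\|x_N\|$ are bounded. By (b) so are
$\|\nabla K(x_N)\|$ and $\int K(x_N)\,\rmd t$, and then by \eqref{eq:crit}
so is $\langle Lx_N,x_N\rangle$. Pairing the equation in \eqref{eq:crit}
with $x_N$ shows that $s\nu_N$ is bounded. The same equation now bounds
$\|\dot x_N\|=\|Lx_N\|$. By the Arzel\`a--Ascoli theorem we can pass to a
subsequence such that $\nu_N\ra\nu$ and $x_N\ra x=(z,\zeta)$ uniformly.
Testing \eqref{eq:crit} against each Fourier mode we see that $x$ is a weak,
and hence a smooth, solution of
\begin{equation}
\label{eq:ode}
\dot x=X_K(x)+\rmi\nu Dx .
\end{equation}
This equation preserves $\mu$, and the mean value of $\mu(x)$ is $s$.
So $x$ lies in $\mu^{-1}(s)$, and in particular $z$ never vanishes.

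In the region $\{|\zeta|>r\}$ equation \eqref{eq:ode} reads
\[
\dot z=\rmi\nu z,\qquad
\dot\zeta=\rmi\big(h'(|\zeta|^2)-2\nu\big)\zeta ,
\]
and it preserves $|\zeta|$. If $x$ met this region, periodicity would force
both $\nu$ and $h'(|\zeta|^2)-2\nu$ to be integers, although
$0<h'\leq\frac12$. Hence $|\zeta|\leq r$ along $x$. By (c) the loop
$\Pi\circ x$ is a $2\pi$-periodic orbit of $X_H$.

\smallskip
{\it Step 5. The orbit is not constant.}
Suppose that it is. Then it is a critical point of the flat function $H$,
and by (c) both $\nabla K$ and $\hess K$ vanish along $x$. Thus
$(L-\nu D)x=0$. Since $z\neq0$, it follows that $\nu\in\Z$ and that
$x\in E_N$ for $N\geq2|\nu|$.

For such $N$ let $V_N\subset E_N$ be the sum of the positive eigenspaces of
$L-\nu D$. It consists of the modes $\nu<k\leq N$ of $z$ and the modes
$-2\nu<k\leq N$ of $\zeta$. Whatever the value of $\nu$, we get
\[
\dim V_N=4(N-\nu)+2(N+2\nu)=6N .
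\]
The loops $x$ and $Dx$ lie in the kernel of $L-\nu D$, so they are
orthogonal to $V_N$. Now
\[
\dim(V_N\oplus\R x)+\dim Z_N=12N+7>\dim E_N .
\]
Hence $Z_N$ contains a unit vector $w_N=v_N+c_Nx$ with $v_N\in V_N$ and
$c_N\in\R$. The positive eigenvalues of $L-\nu D$ are at least $1$, so
\eqref{eq:hess} gives
\[
\|v_N\|^2\leq\big\langle(L-\nu D)w_N,w_N\big\rangle
\leq2|\nu_N-\nu|+\tfrac12\max_t\big|\hess K\big(x_N(t)\big)\big|
\longrightarrow0 .
\]
Moreover, because $w_N$ is orthogonal to $Dx_N$,
\[
s\,c_N=\langle Dx,w_N\rangle=\big\langle D(x-x_N),w_N\big\rangle
\longrightarrow0 .
\]
This contradicts $\|w_N\|=1$ and proves the proposition for $s>0$.

\smallskip
{\it Step 6. The case $s=0$.}
Let $X_j$ and $X$ be the Hamiltonian vector fields of $H$ with respect to
$\omega_{1/j}$ and $\omega_0$. They are supported in a common compact set,
and $X_j\ra X$ in $C^1$. We have shown that each $X_j$ has a non-constant
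$2\pi$-periodic orbit $\gamma_j$. A subsequence converges uniformly to a
$2\pi$-periodic orbit $\gamma$ of $X$. Suppose that $\gamma$ is a point, and
work in a chart around it. As $H$ is flat, the derivative $X'$ vanishes at
$\gamma$. So the equation $\ddot\gamma_j=X_j'(\gamma_j)\dot\gamma_j$ implies
$\|\ddot\gamma_j\|\leq\frac12\|\dot\gamma_j\|$ for large $j$. On the other
hand $\|\dot\gamma_j\|\leq\|\ddot\gamma_j\|$ by Wirtinger's inequality.
Hence $\gamma_j$ is constant, a contradiction.
\end{proof}


\section{Capacity bounds and almost existence\label{sec:cap}}

It remains to normalise the magnetic form and to make a test function flat.
For a similar use of Sard's theorem see Usher \cite{ush10}.

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Write $\sigma=s\sigma_0+\rmd\vartheta$ with $s\in\R$ and a $1$-form
$\vartheta$. After applying the cotangent lift of the antipodal map, if
necessary, we have $s\geq0$. Fibrewise translation by $\vartheta$ pulls
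$\omega_s$ back to $\omega_\sigma$. So we may assume that the symplectic
form is $\omega_s$ with $s\geq0$. Choose $r$ such that all covectors in $U$
have length less than $2r^2$. We show that
\[
\chz(U)\leq128\pi r^2 .
\]

Let $H$ be a test function on $U$ with $\max H>128\pi r^2$, extended by
$\max H$ to $T^*S^2$. Its critical values form a compact set, which has
measure zero by Sard's theorem. Hence there is a smooth function
$\psi\co\R\ra[0,\frac1{2\pi}]$ with integral $64r^2$ whose support consists
of regular values in $(0,\max H)$. Put $\varphi(c)=\int_0^c\psi$. At a
critical point of $\varphi\circ H$ we have $\psi(H)=0$, and therefore also
$\psi'(H)=0$, because $\psi\geq0$. So $\varphi\circ H$ is flat. By
Proposition~\ref{prop:orbit} it has a non-constant $2\pi$-periodic orbit.
This orbit lies in a level $\{H=c\}$, and it is a reparametrised orbit of
$X_H$ of period $2\pi\psi(c)\leq1$.
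\end{proof}

The final argument follows Macarini--Schlenk \cite{msch05}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sigma=\{H=c_0\}$ be any compact regular energy surface. The flow of
$\nabla H/|\nabla H|^2$ identifies a relatively compact open neighbourhood
$U$ of $\Sigma$ with $\Sigma\times J$, where $J$ is an open interval around
$c_0$, in such a way that $H$ is the projection to $J$. Countably many such
intervals cover $(E-\varepsilon,E+\varepsilon)$. So it suffices to find a
periodic orbit in $\Sigma\times\{c\}$ for almost all $c\in J$.

For $T>0$ let $O_T$ be the set of $c\in J$ for which $\Sigma\times\{c\}$
contains no periodic orbit of period at most $T$. Every such orbit has an
iterate with period in $[T/2,T]$, so $O_T$ is open by compactness of
$\Sigma$. We claim that its measure satisfies
\[
|O_T|\leq2\chz(U)/T .
\]
Otherwise choose $m$ with $\chz(U)<m<T|O_T|/2$, and let $c_*\in J$ divide
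$O_T$ into two parts of equal measure. There are smooth functions
$\psi_\pm\co\R\ra[0,T]$ with integral $m$ and compact support in
$\{c\in O_T:\pm(c-c_*)>0\}$. With
\[
\varphi(c)=m+\int_{-\infty}^c(\psi_+-\psi_-)
\]
we obtain a test function $\varphi\circ H$ on $U$ with maximum $m$. It has
no non-constant orbit of period at most $1$, since $|\varphi'|\leq T$ and
$\varphi'$ is supported in $O_T$. This contradicts $m>\chz(U)$ and proves
the claim.

The values $c\in J$ without any periodic orbit lie in $O_T$ for every $T$.
As $\chz(U)$ is finite by Theorem~\ref{thm:cap}, they form a null set.
\end{proof}


\end{document}
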